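\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Schmidt games, porous sets, and absolute winning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

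\begin{abstract}
Badziahin, Harrap, Nesharim and Simmons proved that $1/2$ winning subsets of $\RR$ are absolute winning. We find the form of this theorem in every dimension, for every norm and, in the strong game, for every value of the parameter. A set is $\alpha$ strong winning if and only if it is absolute winning with respect to the $\alpha$ porous sets. Consequently every strong winning set is Cantor winning, and we identify the optimal exponent. On the line the exponent is explicit, and $1/3$ strong winning already implies absolute winning, the constant $1/3$ being sharp. For Schmidt's original game we characterise the $1/2$ winning sets of an arbitrary norm on $\RR^N$ and determine how they depend on the norm. In a Banach space they coincide with the hyperplane absolute winning sets if and only if the space is finite dimensional and smooth.
\end{abstract}

\section{Introduction and Results}\label{intro}

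Exceptional sets in Diophantine approximation and dynamics are often both null and meagre, and their size is then expressed by saying that they are winning for a game. The games in common use are of two kinds.
\begin{itemize}
\item In \emph{Schmidt's game} \cite{Schmidt} and the \emph{strong game} \cite{McMullen}, Alice names a ball inside which the play must continue.
\item In the \emph{absolute game} \cite{McMullen}, the \emph{hyperplane absolute game} \cite{BFKRW}, the \emph{potential game} \cite{FSU}, and the construction of \emph{Cantor winning sets} \cite{BH}, she names a small set which the play must avoid.
\end{itemize}
A strategy of the second kind leaves Bob more freedom, which is why it also gives information about intersections with fractals. In this paper we study when, and with what loss, a strategy of the first kind can be converted into one of the second.

\subsection{Known connections}

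The games are defined in \S\ref{definitions}. We abbreviate ``hyperplane absolute winning'' to HAW. In the easier direction the following is known:

\begin{proposition}[\cite{BFKRW,BH}, {\cite[Proposition 1.2]{BHNS}}]
HAW subsets of $\RR^N$ are $1/2$ winning and $1/N$ Cantor winning.
\end{proposition}

No proper subset of $\RR^N$ is $\alpha$ winning with $\alpha>1/2$ \cite{Schmidt}. The notions of the second kind were related to each other by Badziahin, Harrap, Nesharim and Simmons:

\begin{theorem}[{\cite[Proposition 1.4, Theorems 1.5 and 4.1]{BHNS}}]\label{known1}
A set $E\sub\RR^N$ is $\eps$ Cantor winning if and only if it is $N(1-\eps)$ potential winning. Such a set meets every Ahlfors regular set of dimension greater than $N(1-\eps)$. Moreover, $E$ is $1$ Cantor winning if and only if it is absolute winning.
\end{theorem}

The same authors found the implication from the first kind to the second which we set out to improve:

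\begin{theorem}[{\cite[Theorem 1.11, Corollary 1.12]{BHNS}}]\label{known2}
A subset of $\RR$ is $1/2$ winning if and only if it is absolute winning.
\end{theorem}

They also constructed a $1/3$ winning subset of $\RR$ that is not Cantor winning \cite[\S5.2]{BHNS}. Theorem \ref{known2} was recently applied to $1/2$ strong winning sets arising from interval maps \cite{Duvall}. Two further results are close to ours in spirit. A Borel set is HAW exactly when it meets every hyperplane diffuse set \cite{BNY}. In the Banach--Mazur--Schmidt game, where Bob's radii are unrestricted, a Borel set is winning exactly when its complement is a countable union of uniformly porous sets with a common porosity constant \cite{FRS}.

\subsection{New results}

No measurability is assumed in any of the statements below. Let $X=(\RR^N,\|\cdot\|)$, where the norm is arbitrary. For a unit vector $p$ put
\[
p^\perp:=\{v\in X: \|p+tv\|\ge 1\text{ for all }t\in\RR\}.
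\]
This is orthogonality in the sense of Birkhoff and James \cite{James}. We call a nonempty closed set $H$ an \emph{orthogonal graph} if $H-H\sub p^\perp$ for some unit vector $p$, and write $\OOO(X)$ for the collection of these sets. On the line they are the singletons, and in Euclidean space the closed subsets of hyperplanes. For the supremum norm on $\RR^2$ they are the closed subsets of monotone curves. In the $\HHH$ absolute game Alice deletes neighbourhoods of members of $\HHH$, so the case $N=1$ of our first result contains Theorem \ref{known2}.

\begin{theorem}\label{thm:half}
For any norm on $X=\RR^N$ and any $E\sub X$, the following are equivalent:
\begin{itemize}
\item[1.] $E$ is $1/2$ winning.
\item[2.] $E$ is $1/2$ strong winning.
\item[3.] $E$ is $\OOO(X)$ absolute winning.
\end{itemize}
\end{theorem}

The dependence on the norm is real, and can be described exactly. In the next statement each orthogonal cone is taken in the norm indicated.

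\begin{theorem}\label{thm:norms}
Let $X$ and $Y$ be $\RR^N$ equipped with two norms. Every $1/2$ winning subset of $X$ is $1/2$ winning in $Y$ if and only if for every unit vector $p\in X$ there is a unit vector $q\in Y$ with $p^{\perp_X}\sub q^{\perp_Y}$.
\end{theorem}

For example, the $\ell^1$ and $\ell^\infty$ norms on $\RR^2$ give two classes of $1/2$ winning sets neither of which contains the other. Recall that a Banach space is \emph{smooth} if its unit ball has exactly one supporting hyperplane at each boundary point. The following theorem lists all Banach spaces in which Theorem \ref{known2} holds with hyperplanes in place of points.

\begin{theorem}\label{thm:banach}
Let $X\neq\{0\}$ be a real Banach space. If $X$ is finite dimensional and smooth, then a subset of $X$ is $1/2$ winning if and only if it is HAW. In every other case $X$ contains a $1/2$ winning set that is not HAW.
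\end{theorem}

We turn to smaller values of $\alpha$. In view of the $1/3$ winning example mentioned above we use the strong game, which by Theorem \ref{thm:half} loses nothing at $\alpha=1/2$. Call a nonempty closed set $H\sub X$ \emph{$\alpha$ porous} if every ball of $X$, of any centre and any radius $r>0$, contains an open ball of radius $\alpha r$ disjoint from $H$. Let $\PPP_\alpha=\PPP_\alpha(X)$ be the collection of these sets, and put
\[
d_X(\alpha):=\sup\{\dim_H K: K\in\PPP_\alpha(X)\},\qquad 0<\alpha\le 1/2 .
\]

\begin{theorem}\label{thm:strong}
Let $X=\RR^N$ with any norm and let $0<\alpha\le1/2$. A set $E\sub X$ is $\alpha$ strong winning if and only if it is $\PPP_\alpha(X)$ absolute winning.
\end{theorem}

\begin{theorem}\label{thm:cantor}
In the same setting, every $\alpha$ strong winning set is $1-d_X(\alpha)/N$ Cantor winning or, equivalently, $d_X(\alpha)$ potential winning. This is optimal for all $X$ and $\alpha$: there is an $\alpha$ strong winning set which is not $\eps$ Cantor winning for any larger $\eps$.
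\end{theorem}

\begin{theorem}\label{thm:values}
The exponent $d_X(\alpha)$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] For every norm, $N-1\le d_X(\alpha)<N$ and $d_X(1/2)=N-1$.
\item[\textup{(b)}] On the real line, $d_\RR(\alpha)=0$ for $1/3\le\alpha\le1/2$, and
\[
d_\RR(\alpha)=\frac{\log 2}{\log\frac{2-4\alpha}{1-3\alpha}}\qquad\text{for }0<\alpha<1/3 .
\]
\item[\textup{(c)}] Let $N\ge2$. For every norm, $d_X(\alpha)>N-1$ whenever $\alpha<1/2$. For the Euclidean norm there is $C=C(N)$ such that, for all $0<\alpha\le 1/2$,
\[
C^{-1}\big(\tfrac12-\alpha\big)\le d_X(\alpha)-(N-1)\le C\big(\tfrac12-\alpha\big).
\]
\end{itemize}
\end{theorem}

In particular, \emph{every strong winning subset of $\RR^N$ is Cantor winning}, and a set which is $1/2$ winning for some norm is $1/N$ Cantor winning. If $N\ge2$ and $\alpha<1/2$ then $\alpha$ strong winning does not imply $1/N$ Cantor winning. On the line, however, the threshold is lower than $1/2$:

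\begin{corol}\label{cor:line}
A subset of $\RR$ is absolute winning if and only if it is $1/3$ strong winning. The constant $1/3$ cannot be replaced by a smaller one.
\end{corol}

\begin{rem}
Porosity is more often tested only on balls centred on the set. For that weaker condition the maximal dimension exceeds $N-1$ by an amount of order $1/|\log(1-2\alpha)|$ as $\alpha\to1/2$; see Salli \cite{Salli} and, for general norms, Rajala \cite{Rajala}. Our condition is the uniform porosity of \cite{FRS}, imposed at all scales. It is observed there that the middle-third Cantor set is $1/5$ porous, and Theorem \ref{thm:values}(b) shows that it is extremal. We do not have a closed formula for $d_X(\alpha)$ when $N\ge 2$ and $\alpha<1/2$.
\end{rem}

\section{Background, notation, and definitions}\label{definitions}

All games are played in a real Banach space $X$, which is $\RR^N$ with an arbitrary norm unless stated otherwise. We write $B(x,r)$ and $U(x,r)$ for closed and open balls, and $B(H,r):=\{x:\dist(x,H)\le r\}$. Balls are closed unless we say otherwise. A \emph{homothety} is a map $x\mapsto a+tx$ with $t>0$. The collections $\OOO(X)$ and $\PPP_\alpha$ are invariant under homotheties and under passing to nonempty closed subsets.

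\subsection{Schmidt's game and the strong game}

Let $\alpha,\beta\in(0,1)$. In the \emph{strong $(\alpha,\beta)$ game} Bob and Alice alternately choose balls $B_0\supseteq A_1\supseteq B_1\supseteq A_2\supseteq\cdots$, where $B_0$ is arbitrary and
\[
\rad(A_{i+1})\ge\alpha\rad(B_i),\qquad \rad(B_{i+1})\ge\beta\rad(A_{i+1}).
\]
In \emph{Schmidt's $(\alpha,\beta)$ game} both inequalities must be equalities. Alice wins if $\bigcap_iB_i$ meets the target set $E$. If she has a winning strategy for every $\beta$, then $E$ is called \emph{$\alpha$ strong winning}, respectively \emph{$\alpha$ winning}. It is \emph{strong winning} if it is $\alpha$ strong winning for some $\alpha$.

Call a strategy in the strong game \emph{exact} if it always chooses $\rad(A_{i+1})=\alpha\rad(B_i)$. The next fact is essentially stated, without proof, in \cite[\S2.4]{BHNS}.

\begin{lemma}\label{lem:exact}
If $E$ is $\alpha$ strong winning then for every $\beta$ Alice has an exact winning strategy in the strong $(\alpha,\beta)$ game. In particular, $E$ is $\alpha$ winning.
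\end{lemma}

\begin{proof}
Alice consults a winning strategy for the strong $(\alpha,\alpha\beta)$ game, and replaces each recommended ball $A$ by the concentric ball of radius $\alpha\rad(B_i)$. Bob's reply lies in $A$ and has radius at least $\alpha\beta\rad(B_i)\ge\alpha\beta\rad(A)$, so it is legal in the game she is consulting.
\end{proof}

\subsection{The absolute game}

Let $\HHH$ be a nonempty collection of nonempty closed sets and let $\beta\in(0,1)$. In the \emph{$\HHH$ absolute game} with parameter $\beta$ (cf.\ \cite[Appendix C]{FSU}) Bob opens with any ball $B_0$. Given $B_i$, Alice \emph{deletes} some $H\in\HHH$, and Bob must choose a ball
\[
B_{i+1}\sub B_i\setminus B(H,\beta\rad(B_i)),\qquad \rad(B_{i+1})\ge\beta\rad(B_i).
\]
Alice wins by default if Bob has no legal move or if his radii do not tend to zero. Otherwise she wins if the \emph{outcome}, the point of $\bigcap_i B_i$, lies in $E$. We call $E$ \emph{$\HHH$ absolute winning} if she has a winning strategy for every $\beta$. Singletons give the \emph{absolute winning} sets, and closed affine hyperplanes give the HAW sets.

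We shall let Alice \emph{wait}, making arbitrary moves, until Bob's radius first becomes at most some number $s$ smaller than the current radius. If this never happens she wins by default. Otherwise the radius at that moment lies in $[\beta s,s]$.

Say that $S\sub X$ is \emph{$\eta$ approximable} by a collection $\GGG$ if for every ball $B$ there is $G\in\GGG$ with $S\cap B\sub B(G,\eta\rad(B))$.

\begin{lemma}\label{lem:compare}
Let $X$ and $Y$ be $\RR^N$ equipped with two norms. Suppose that for every $\eta>0$ there is $m$ such that each $H\in\HHH$ is a union of $m$ sets which are $\eta$ approximable by $\GGG$ in $X$. Then every $\HHH$ absolute winning subset of $Y$ is $\GGG$ absolute winning in $X$. In particular, for fixed $\HHH$ the $\HHH$ absolute winning property does not depend on the norm.
\end{lemma}

\begin{proof}
Choose $L\ge1$ with $L^{-1}\|\cdot\|_X\le\|\cdot\|_Y\le L\|\cdot\|_X$. Given $\beta$, let $m$ correspond to $\eta=\beta/4$, and put $\kappa=\beta^m/(10L^2)$ and $\gamma=\beta\kappa$. Alice runs an auxiliary $\HHH$ absolute game in $Y$ with parameter $\gamma$, in which she follows a winning strategy.

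She plays in rounds. If a round starts with Bob's ball $B_X(x,r)$, she enters $B_Y(x,2Lr)$ as Bob's auxiliary move and decomposes the reply as $H=S_1\cup\dots\cup S_m$. On the $j$th turn of the round, $1\le j\le m$, Bob's ball $B_X(y,s)$ has $s\ge\beta^{j-1}r$. She deletes some $G\in\GGG$ with $S_j\cap B_X(y,2s)\sub B_X(G,\beta s/2)$. All later balls are then at $X$-distance at least $\beta s/2\ge\beta^mr/2$ from $S_j$.

After these $m$ turns she waits for a ball $B_X(x',r')$ with $\gamma r\le r'\le\kappa r$, which starts the next round. The auxiliary move $B_Y(x',2Lr')$ is legal, since
\[
\|x'-x\|_Y+2Lr'\le2Lr,\qquad \dist_Y(x',H)\ge\frac{\beta^mr}{2L}=5L\kappa r>2Lr'+2L\gamma r .
\]
Unless Alice wins by default, the two games have the same outcome, which therefore lies in $E$.
\end{proof}

\subsection{Cantor winning}

Let $Q\sub\RR^N$ be a closed cube with sides parallel to the axes, and let $R\ge2$ be an integer. Divide $Q$ into $R^N$ equal closed cubes, discard at most $b$ of them, and repeat this indefinitely inside every surviving cube. The limit set is a \emph{local $(Q,R,b)$ Cantor set}. For $0<\eps_0\le1$, a set $E$ is \emph{$\eps_0$ Cantor winning} if, for every $Q$, every $0<\eps<\eps_0$ and all sufficiently large $R$, it contains a local $(Q,R,R^{N(1-\eps)})$ Cantor set. This agrees with the original definition in \cite{BH}, by \cite[Corollary 3.3]{BHNS}. A set is \emph{Cantor winning} if it is $\eps_0$ Cantor winning for some $\eps_0>0$. The potential game enters only through Theorem \ref{known1}.

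A closed set is \emph{Ahlfors regular of dimension $d>0$} if it is the support of a measure which gives mass comparable to $r^d$ to all small balls of radius $r$ centred on the set. A self-similar set consisting of $b\ge2$ disjoint copies of itself scaled by $\lambda$ is Ahlfors regular of dimension $\log b/\log(1/\lambda)$ \cite{Hutchinson}.

\subsection{Orthogonal graphs and $1/2$ porous sets}

For a unit vector $p$ let $\Phi(p):=\{f\in X^*:\|f\|=f(p)=1\}$. Then (cf.\ \cite{James})
\begin{equation}\label{james}
p^\perp=\bigcup_{f\in\Phi(p)}\ker f .
\end{equation}
Indeed, if $v\in p^\perp$ then the functional $ap+tv\mapsto a$ has norm one on the span of $p$ and $v$, and extends to a member of $\Phi(p)$ by the Hahn--Banach theorem. The other inclusion is immediate. Every functional on $\RR^N$ attains its norm, so all affine hyperplanes belong to $\OOO(X)$. The cone $p^\perp$ is a hyperplane for every $p$ if and only if $X$ is smooth.

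Call $S\sub X$ a \emph{$\delta$ graph} if there is a unit vector $p$ such that
\begin{equation}\label{deltagraph}
\|p+t(y-x)\|\ge1-\delta\qquad\text{for all }x,y\in S,\ t\in\RR .
\end{equation}

\begin{lemma}\label{lem:graphs}
\begin{itemize}
\item[\textup{(a)}] Every orthogonal graph is $1/2$ porous.
\item[\textup{(b)}] For every $\delta>0$ there is $m$ such that each $1/2$ porous set is a union of $m$ sets which are $\delta$ graphs.
\item[\textup{(c)}] For every $\eta>0$ there is $\delta>0$ such that each $\delta$ graph is $\eta$ approximable by $\OOO(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H-H\sub p^\perp$. The ball $B(x,2r)$ contains both balls $U(x\pm rp,r)$. If $H$ contained points $y=x-rp+ru$ and $y'=x+rp+ru'$ with $\|u\|,\|u'\|<1$, then $p+(y-y')/(2r)=(u-u')/2$ would have norm less than $1$. So one of the two balls misses $H$.

(b) Let $H\in\PPP_{1/2}$, $x\in H$ and $R>0$. The ball $B(x,2R)$ contains a ball $U(z,R)$ disjoint from $H$, and necessarily $\|x-z\|=R$. Put $p_R=(x-z)/R$. For $y\in H$ the convex function $t\mapsto\|p_R+t(y-x)\|$ equals $1$ at $t=0$ and is at least $1$ at $t=1/R$. Hence it is at least $1$ for all $t\ge1/R$. Any limit point $p(x)$ of $p_R$ as $R\to\infty$ therefore satisfies
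\[
\|p(x)+t(y-x)\|\ge1\qquad\text{for all }y\in H,\ t\ge0 .
\]
Take a $\delta$-net $p_1,\dots,p_m$ of the unit sphere and let $S_j=\{x\in H:\|p(x)-p_j\|\le\delta\}$. Then \eqref{deltagraph} holds for $S_j$ and $p_j$ when $t\ge0$. Exchanging $x$ and $y$ gives it for $t\le0$.

(c) Condition \eqref{deltagraph} passes to subsets and to homothetic images. So if the claim fails, then for every $n$ there is a nonempty $1/n$ graph $S_n\sub B(0,1)$ which lies in no set $B(G,\eta)$ with $G\in\OOO(X)$. Along a subsequence the associated unit vectors converge to some $p$, and $\overline{S_n}$ converges in the Hausdorff metric to some $G$. Then $G-G\sub p^\perp$, and $S_n\sub B(G,\eta)$ for large $n$ in the subsequence. This is a contradiction.
\end{proof}

\section{Connections}

\subsection{Strong winning and absolute winning}

We prove Theorem \ref{thm:strong}. The idea of inspecting Alice's replies to many hypothetical moves of Bob at once comes from the proof of Theorem \ref{known2} in \cite[\S3.4]{BHNS}. We use it over a long range of scales, so that the points covered by none of her replies form a set which is nearly porous.

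\begin{lemma}\label{lem:compact}
For all $0<\alpha\le1/2$ and $\beta>0$ there is an integer $n\ge2$ with the following property. Suppose that $S\sub B(x,r)$, and that every ball $D\sub B(x,nr)$ of radius at least $r/n$ contains a ball of radius $(1-1/n)\alpha\rad(D)$ disjoint from $S$. Then $S\sub B(H,\beta r)$ for some $H\in\PPP_\alpha$.
\end{lemma}

\begin{proof}
We may assume that $B(x,r)=B(0,1)$. Suppose that there is a counterexample $S_n$ for every $n$. It is nonempty because $\PPP_\alpha\ne\varnothing$. Pass to a subsequence along which $\overline{S_n}$ converges in the Hausdorff metric to a compact set $H$. Given any ball $B(y,s)$, for large $n$ there is a point $z_n$ with
\[
\|z_n-y\|\le s-(1-1/n)\alpha s,\qquad\dist(z_n,S_n)\ge(1-1/n)\alpha s .
\]
A limit point $z$ of $(z_n)$ satisfies $U(z,\alpha s)\sub B(y,s)\setminus H$. Thus $H\in\PPP_\alpha$. But $S_n\sub B(H,\beta)$ for large $n$, a contradiction.
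\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}, forward direction]
Let $E$ be $\alpha$ strong winning and let $\beta$ be the parameter of the absolute game. Take $n$ from Lemma \ref{lem:compact}, and put $\kappa=\alpha/n^3$ and $\gamma=\beta/n^5$. Alice runs an auxiliary strong $(\alpha,\gamma)$ game, in which she follows an exact winning strategy. She plays in rounds, and maintains the following property of the ball $B(x,r)$ with which Bob starts a round:
\begin{itemize}
\item[$(*)$] Every ball $D\sub B(x,nr)$ of radius at least $r/n$ is a legal next move for Bob in the auxiliary game.
\end{itemize}
This holds in the first round, because the opening auxiliary move is unrestricted.

Assume $(*)$ and let $\DDD$ be the collection of balls described in it. For $D\in\DDD$ let $F(D)$ be Alice's reply to $D$, given the auxiliary history so far. Let $F'(D)$ be the concentric ball with radius multiplied by $1-1/n$. By Lemma \ref{lem:compact} there is $H\in\PPP_\alpha$ with
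\[
S:=B(x,r)\setminus\bigcup_{D\in\DDD}F'(D)\sub B(H,\beta r).
\]
Alice deletes $H$ and waits for a ball $B(x',r')$ with $\beta\kappa r\le r'\le\kappa r$, which starts the next round. Since $x'\in B(x,r)\setminus S$, there is $D\in\DDD$ with $x'\in F'(D)$. She now appends the moves $D$ and $F(D)$ to the auxiliary game. As $\alpha r/n\le\rad(F(D))\le\alpha nr$, we have
\[
nr'\le\frac{\alpha r}{n^2}\le\frac{\rad(F(D))}{n},\qquad
\frac{r'}{n}\ge\frac{\alpha\beta r}{n^4}\ge\gamma\rad(F(D)).
\]
The first estimate gives $B(x',nr')\sub F(D)$. Together with the second, this proves $(*)$ for $B(x',r')$.

Unless Alice wins by default, there are infinitely many rounds and the outcome lies in all her auxiliary balls. Their radii tend to zero and she has followed a winning strategy, so the outcome belongs to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}, backward direction]
Let $E$ be $\PPP_\alpha$ absolute winning. In the strong $(\alpha,\beta)$ game Alice plays exactly, and treats $B_0,B_2,B_4,\dots$ as Bob's moves in an absolute game with parameter $\gamma=(\alpha\beta)^2$. Suppose that $B_{2k}$ has radius $r$ and that her winning strategy tells her to delete $H$. She plays a ball of radius $\alpha r$ whose interior misses $H$. Bob's reply $B(x',r')$ satisfies $\dist(x',H)\ge r'\ge\alpha\beta r$, and she answers with $B(x',\alpha r')$. Then $B_{2k+2}$ has radius at least $\gamma r$, and its distance from $H$ is at least $(1-\alpha)\alpha\beta r>\gamma r$. So it is legal in the absolute game. The radii tend to zero, and hence the outcome lies in $E$.
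\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

As in \cite{BHNS}, the value $1/2$ is special because each of Alice's balls contains the centre of Bob's preceding ball. This allows a single reply to be used at all smaller scales.

\begin{proposition}\label{prop:halfstrong}
In any Banach space, every $1/2$ winning set is $1/2$ strong winning.
\end{proposition}

\begin{proof}
Fix $\beta$. Alice will play exactly, so that Bob's balls $B_i=B(x_i,r_i)$ satisfy $\beta r_i/2\le r_{i+1}\le r_i/2$. Put $\lambda=\beta^2/8$ and $\rho_k=\lambda^kr_0$, and let $i(k)$ be the least $i$ with $r_i\le\rho_k$. Then $r_{i(k)}\ge\beta\rho_k/2$, and so
\begin{equation}\label{spare}
r_{i(k)+1}\ge2\rho_{k+1},\qquad i(k+1)\ge i(k)+2 .
\end{equation}
On turn $i=i(k)$ Alice enters $D_k=B(x_i,\rho_k)$ as Bob's move in an auxiliary Schmidt $(1/2,2\lambda)$ game. Her winning strategy replies with a ball $F_k\sub D_k$ of radius $\rho_k/2$, which contains $x_i$. In the real game she plays the image of $F_k$ under the homothety with centre $x_i$ and ratio $r_i/\rho_k\le1$. This is a ball of radius $r_i/2$ inside $B_i$, and by convexity it lies in $F_k$. On all other turns she plays the ball concentric with Bob's.

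With $i=i(k)$, it follows from \eqref{spare} that $x_{i(k+1)}\in B(x_{i+1},r_{i+1}/2)$ and that $D_{k+1}\sub B_{i+1}\sub F_k$. Thus the auxiliary moves are legal. Both games have the outcome $\lim x_i$, which therefore lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Statements 1 and 2 are equivalent by Lemma \ref{lem:exact} and Proposition \ref{prop:halfstrong}. By Theorem \ref{thm:strong}, statement 2 says that $E$ is $\PPP_{1/2}$ absolute winning. This follows from statement 3 by Lemma \ref{lem:graphs}(a). It implies statement 3 by Lemma \ref{lem:compare}, whose hypothesis is supplied by Lemma \ref{lem:graphs}(b) and (c).
\end{proof}

\subsection{Strong winning and Cantor winning}\label{sec:cantor}

Fix $0<\alpha\le1/2$. Multiplying the norm by a constant changes nothing, so here and in \S\ref{sec:regular} we assume that
\[
\|x\|\le\|x\|_\infty\le L\|x\|\qquad\text{for all }x .
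\]
A cube of side $s$ then has diameter at most $s$. Divide $[0,1)^N$ into $R^N$ equal half-open cubes, and let $M(R)$ be the largest number of them that a member of $\PPP_\alpha$ can meet. Invariance under homotheties gives $M(RR')\le M(R)M(R')$. Also $M(R)\le2^NM(R')$ when $R\le R'$. Hence $M(R)\le 2^NM(R_0)^{\lceil\log R/\log R_0\rceil}$ for every $R_0\ge 2$, and we may define
\begin{equation}\label{Delta}
\Delta:=\lim_{R\to\infty}\frac{\log M(R)}{\log R}=\inf_{R\ge2}\frac{\log M(R)}{\log R}.
\end{equation}

\begin{lemma}\label{lem:Delta}
We have $N-1\le d_X(\alpha)\le\Delta<N$. If $\alpha=1/2$ then $\Delta=N-1$.
\end{lemma}

\begin{proof}
Hyperplanes are $\alpha$ porous by Lemma \ref{lem:graphs}(a), and bounded $\alpha$ porous sets have upper box dimension at most $\Delta$. Every $\alpha$ porous set misses a ball in $[0,1)^N$ of radius $\alpha/(4L)$, so $M(R)<R^N$ for large $R$. This proves the first claim.

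Let $S$ satisfy \eqref{deltagraph} with $\delta=1/2$. For $v\in S-S$ and $s\in\RR$ we have $\|v-sp\|\ge|s|/2$, and so $\|v\|\le3\|v-sp\|$. Thus the quotient map $X\to X/\RR p$ shrinks distances in $S$ by a factor of at most $3$. It follows that a $1/R$-separated subset of $S\cap[0,1)^N$ has $O(R^{N-1})$ points. By Lemma \ref{lem:graphs}(b), $M(R)=O(R^{N-1})$ when $\alpha=1/2$.
\end{proof}

\begin{proposition}\label{prop:cantor}
Every $\alpha$ strong winning set $E\sub X$ is $1-\Delta/N$ Cantor winning.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:strong} and Lemma \ref{lem:compare}, Alice wins the $\PPP_\alpha(X)$ absolute game played in the supremum norm. Fix a winning strategy for the parameter $1/R$, and let Bob open with a given cube $Q$.

Suppose that Bob has just played a cube of side $s$ and that Alice deletes $H$. Divide this cube into $R^N$ equal cubes and discard those within supremum distance $s/(2R)$ of $H$. Extend the subdivision to the concentric cube of side $3s$. At most $3^NM(R)$ of its half-open cells meet $H$, and every discarded cube is equal or adjacent to one of them. So at most $9^NM(R)$ cubes are discarded. Each remaining cube is a legal move for Bob, and we repeat the procedure in each of them.

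The result is a local $(Q,R,9^NM(R))$ Cantor set. By K\"onig's lemma each of its points lies in a nested sequence of surviving cubes. It is therefore the outcome of a play won by Alice, and belongs to $E$. Finally, if $\eps<1-\Delta/N$ then $9^NM(R)\le R^{N(1-\eps)}$ for all large $R$.
\end{proof}

\section{Intersection with fractals}

\subsection{Ahlfors regular porous sets}\label{sec:regular}

To see that Proposition \ref{prop:cantor} is optimal we need strong winning sets which miss large fractals. A porous set of large Hausdorff dimension is not enough, since Theorem \ref{known1} concerns Ahlfors regular sets.

\begin{proposition}\label{prop:regular}
If $\Delta>0$ then $\PPP_\alpha$ contains Ahlfors regular sets of dimension arbitrarily close to $\Delta$.
\end{proposition}

These sets will be self-similar. Iterating a finite porous set shrinks its holes slightly, so we must first enlarge the holes without losing many points. This is possible because few points are close to a hole.

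The \emph{cubes of level $j\in\ZZ$} are the sets $R^{-j}(a+[0,1)^N)$ with $a\in\ZZ^N$. We call $a$ the \emph{index} of the cube. The \emph{children} of a cube are its subcubes of the next level. Fix a set $H$. A child of a cube of side $s$ is \emph{exposed} if it meets $H$ and also meets $U(z,\rho+s/R)$, for some $z$ and some $\rho\ge\alpha s/2$ such that $U(z,\rho)\cap H=\varnothing$.

\begin{lemma}\label{lem:exposed}
There is $C_0=C_0(X,\alpha)\ge 1$ such that every cube has at most $C_0R^{N-1}$ exposed children.
\end{lemma}

\begin{proof}
We may assume that $s=1$ and $R>8/\alpha$. By moving $z$ towards the point at which the child meets $U(z,\rho+1/R)$, and decreasing $\rho$, we may always take $\rho=\alpha/2$. The relevant centres $z$ then lie within distance $1$ of the cube. So they can be split into a bounded number of groups, each contained in a ball of radius $\rho/2$.

Consider one group, and move the origin to the centre of that ball. Let $W$ be the union of the balls $U(z,\rho)$ over the group, and put $t=4/(R\rho)<1$. Since $\|z\|\le\rho/2$,
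\[
(1+t)\,U(z,\rho)\supseteq U(z,\rho+2/R),\qquad(1-t)\,U(z,\rho)\sub U(z,\rho-2/R),
\]
where the dilations are about the origin. A child has diameter at most $1/R$. So a child exposed by this group lies in $(1+t)W$ and, because it meets $H$, it is disjoint from $(1-t)W$. Since $(1-t)W\sub(1+t)W$, the difference of these two sets has volume $((1+t)^N-(1-t)^N)\operatorname{vol}(W)=O(1/R)$. Each child has volume $R^{-N}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
If $\Delta=N-1$ we take a hyperplane. Assume that $\Delta>N-1$, so that $\alpha<1/2$ by Lemma \ref{lem:Delta}. For an integer $R\ge2L$ put
\[
\tau=\frac1{2R^2},\qquad\xi=\max\big\{(N+1)\log_R2,\ \log_RC_0,\ \log_RM(R)-\Delta\big\},\qquad\theta=\frac{2\xi}{\Delta-N+1}.
\]
All three tend to zero as $R\to\infty$. Fix $R$ so large that $\alpha+\tau\le1/2-1/R$ and $\xi+3N\theta<\Delta$, and let $n$ be a large integer.

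\emph{Step 1: selecting a finite set.} By \eqref{Delta}, some $H\in\PPP_\alpha$ meets at least $R^{\Delta n}$ cubes of level $n$ in $[0,1)^N$. Choose one point of $H$ in each of them. For each chosen point and each $1\le j\le n$, record whether its cube of level $j$ is exposed, together with the index of that cube modulo $2$. There are at most $2^{(N+1)n}$ possible records. So there is a set $V_0$ of at least $R^{(\Delta-\xi)n}$ chosen points with the same record. Let $J\sub\{1,\dots,n\}$ be the set of levels at which their cubes are exposed. Counting children level by level, Lemma \ref{lem:exposed} gives
\[
R^{(\Delta-\xi)n}\le\#V_0\le(C_0R^{N-1})^{\#J}M(R)^{n-\#J}\le R^{(\Delta+\xi)n-(\Delta-N+1)\#J}.
\]
Hence $\#J\le\theta n$. Moreover, for every $j\in\ZZ$,
\begin{equation}\label{sep}
\text{points of $V_0$ in different cubes of level $j$ are more than $R^{-j}/L$ apart.}
\end{equation}
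For $1\le j\le n$ this holds because the indices are congruent modulo $2$. For $j>n$ it follows from the case $j=n$, and for $j\le0$ it is vacuous.

Let $J^*=J\cup(\ZZ\setminus\{1,\dots,n\})$ and $I=\{j-2,j-1,j:j\in J^*\}$. At most $3\theta n+2$ elements $j$ of $I$ lie in $\{1,\dots,n\}$. For each of them in turn, and in each cube of level $j-1$, keep only the points in one child containing the largest number of remaining points. The resulting set $V\sub V_0$ satisfies
\begin{equation}\label{count}
\#V\ge R^{(\Delta-\xi-3N\theta)n-2N}.
\end{equation}
For every $j\in I$, each cube of level $j-1$ now has at most one child meeting $V$. For $j\le0$ and $j>n$ this was already true of $V_0$.

\emph{Step 2: the set $V$ is $\alpha+\tau$ porous.} Given a ball $B(x,r)$, choose $j\in\ZZ$ with $R^{1-j}\le r<R^{2-j}$, and put $\sigma=R^{-j}$. Then $r/R^2<\sigma\le r/R$.

Suppose that $j\notin J^*$. The ball $B(x,r-\sigma)$ contains a ball $U(z,\rho)$ disjoint from $H$, where $\rho=\alpha(r-\sigma)\ge\alpha R^{1-j}/2$. No cube of level $j$ that meets $V$ is exposed, so $U(z,\rho+\sigma)$ is disjoint from $V$. This ball lies in $B(x,r)$, and its radius is $\alpha r+(1-\alpha)\sigma\ge(\alpha+\tau)r$.

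Suppose instead that $j\in J^*$. Since $2r<R^{3-j}/L$, property \eqref{sep} shows that $V\cap B(x,r)$ lies in one cube of level $j-3$. Since $j-2,j-1,j\in I$, it lies in one cube of level $j$, and hence in a ball $B(y,r/R)$. Singletons are $1/2$ porous, so $B(x,r)$ contains an open ball of radius $(1/2-1/R)r\ge(\alpha+\tau)r$ disjoint from $V$.

\emph{Step 3: iterating.} Put $\delta=R^{-n}/L$ and $\lambda=\tau\delta/8$, and let
\[
K=\Big\{\sum_{k\ge0}\lambda^kv_k:v_k\in V\Big\}=\bigcup_{v\in V}(v+\lambda K).
\]
Each piece $v+\lambda K$ lies in $B(v,2\lambda)$. By \eqref{sep}, different pieces are more than $\delta/2$ apart.

We check that $K$ is $\alpha$ porous. If a ball has radius $r\ge\delta/4$ then $2\lambda\le\tau r$, so by Step 2 it contains an open ball of radius $\alpha r$ disjoint from $K$. A ball of smaller radius meets at most one piece $v+\lambda K$. Applying $x\mapsto(x-v)/\lambda$ reduces the problem to a ball of radius $r/\lambda$, and finitely many such reductions lead to the first case.

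Finally, $K$ is Ahlfors regular of dimension $\log\#V/\log(1/\lambda)$. By \eqref{count}, the lower limit of this quantity as $n\to\infty$ is at least $\Delta-\xi-3N\theta$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cantor} and \ref{thm:values}\textup{(a)}]
Lemma \ref{lem:Delta} and Proposition \ref{prop:regular} give $d_X(\alpha)=\Delta$. So Theorem \ref{thm:values}(a) follows from Lemma \ref{lem:Delta}. The first claim of Theorem \ref{thm:cantor} follows from Proposition \ref{prop:cantor} and Theorem \ref{known1}.

For optimality we may assume that $\Delta>0$. Choose Ahlfors regular sets $K_1,K_2,\ldots\in\PPP_\alpha$ with dimensions tending to $\Delta$, and let $E=X\setminus\bigcup_jK_j$. Alice wins the $\PPP_\alpha$ absolute game by deleting $K_j$ on her $j$th turn, so $E$ is $\alpha$ strong winning by Theorem \ref{thm:strong}. By Theorem \ref{known1}, it is not $\eps$ Cantor winning if $N(1-\eps)<\Delta$.
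\end{proof}

\subsection{The real line}

Splitting a compact set at a longest gap is a familiar device from the theory of thick Cantor sets. Here it gives the exact exponent.

\begin{proof}[Proof of Theorem \ref{thm:values}\textup{(b)}]
Let $H\sub\RR$ be a compact $\alpha$ porous set with convex hull $[a,b]$ and diameter $\ell>0$. Let $g>0$ be the length of a longest component of $[a,b]\setminus H$. No open subinterval of $[a-g,b+g]$ longer than $g$ misses $H$. Hence
\begin{equation}\label{gap}
g\ge\alpha(\ell+2g).
\end{equation}
If $\alpha\ge1/3$ this forces $g=\ell$ and $H=\{a,b\}$. So no $\alpha$ porous set contains three points, and $d_\RR(\alpha)=0$.

Let $\alpha<1/3$. Put $\lambda=(1-3\alpha)/(2-4\alpha)\in(0,1/2)$, and define $d\in(0,1)$ by $2\lambda^d=1$. By \eqref{gap}, the longest gap splits $H$ into two compact $\alpha$ porous sets whose diameters satisfy $\ell_1+\ell_2=\ell-g\le2\lambda\ell$. By concavity,
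\[
\ell_1^d+\ell_2^d\le2(\lambda\ell)^d=\ell^d .
\]
Repeat the splitting $k$ times, leaving singletons alone. This covers $H$ by sets of diameter at most $(2\lambda)^k\ell$, and the $d$th powers of their diameters sum to at most $\ell^d$. Thus $\dim_HH\le d$. Every $\alpha$ porous set is a countable union of compact ones, so $d_\RR(\alpha)\le d$.

Conversely, let $K$ be the Cantor set obtained from $[0,1]$ by repeatedly keeping the two end intervals of relative length $\lambda$. It has dimension $d$. Given a closed interval $I$, let $g$ be the length of a longest open subinterval missing $K$. We need $g\ge\alpha|I|$, which is clear if $I\cap K$ has at most one point. Otherwise let $J$ be the smallest interval of the construction containing $I\cap K$. Then $I$ contains the central gap of $J$, so $(1-2\lambda)|J|\le g$. The set $I\setminus J$ consists of at most two intervals missing $K$. Therefore
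\[
|I|\le|J|+2g\le\Big(\frac1{1-2\lambda}+2\Big)g=\frac g\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
Absolute winning sets are $1/3$ strong winning by Theorem \ref{thm:strong}. By Theorems \ref{known1} and \ref{thm:cantor}, all $\alpha$ strong winning subsets of $\RR$ are absolute winning if and only if $d_\RR(\alpha)=0$, that is, if and only if $\alpha\ge1/3$.
\end{proof}

\subsection{Higher dimensions}

Let $N\ge2$ and write $|\cdot|$ for the Euclidean norm. Call $K\sub\RR^N$ \emph{$\omega$ flat} if, for every Euclidean ball $B(x,r)$ with $x\in K$, the set $K\cap B(x,r)$ lies within $\omega r$ of a hyperplane through $x$. Mattila and Vuorinen \cite{MV} proved that for all sufficiently small $\omega$ such a set satisfies
\begin{equation}\label{MV}
\dim_HK\le N-1+C(N)\omega^2 .
\end{equation}
We use this bound, and also the snowflake curves which are the standard examples of its sharpness.

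\begin{proof}[Proof of Theorem \ref{thm:values}\textup{(c)}]
Put $\eta=1/2-\alpha$. Since $d_X$ is nonincreasing and bounded, it suffices to treat small $\eta>0$.

\emph{The Euclidean upper bound.} By \eqref{MV} it is enough to show that every $K\in\PPP_\alpha$ is $24N\sqrt\eta$ flat. After a homothety, the ball to be tested is $B(0,1)$ and $0\in K$. Suppose that the convex hull of $K\cap B(0,1)$ contains $B(y,\rho)$, and put $R=\eta^{-1/2}$. The ball $B(y,2R)$ contains a ball $U(z,(1-2\eta)R)$ disjoint from $K$. The distance $t=|z-y|$ satisfies
\[
R/2\le(1-2\eta)R-1\le t\le(1+2\eta)R .
\]
Some $w\in K\cap B(0,1)$ has $\langle w-y,z-y\rangle\ge\rho t$. Hence
\[
(1-2\eta)^2R^2\le|w-z|^2\le4-2\rho t+t^2\le4-\rho R+(1+2\eta)^2R^2,
\]
which gives $\rho\le12\sqrt\eta$. By John's ellipsoid theorem, a compact convex set of inradius $\rho$ lies in a slab of width $2N\rho$. The required flatness follows.

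\emph{Flat curves.} Fix a small $\theta>0$. Start with a unit segment in the plane. At each step replace every edge by the two legs of an isosceles triangle with base angles $\theta$, placed on the left at odd steps and on the right at even steps. The limit $\Gamma$ is a von Koch curve. It is self-similar with the open set condition, and so by \cite{Hutchinson}
\[
\dim_H\Gamma=\frac{\log2}{\log(2\cos\theta)}\ge1+\frac{\theta^2}2 .
\]
We recall why $\Gamma$ is $\omega$ flat with $\omega=C_1\theta$, for an absolute constant $C_1$. After $k$ steps the edges have length $\ell^k$, where $\ell=1/(2\cos\theta)$. Consecutive edges turn by at most $4\theta$, and the arc of $\Gamma$ belonging to an edge lies within $O(\theta\ell^k)$ of it. Suppose that two of these edges are neither equal nor consecutive. At the first step at which the same is true of their ancestors, the ancestors lie among four consecutive edges. So the two arcs are at least $\ell^k/2$ apart. A ball centred on $\Gamma$ with $\ell^{k+1}\le2r<\ell^k$ therefore meets at most three consecutive arcs, and these lie within $O(\theta r)$ of a line through its centre. For $r\ge1/2$ a line parallel to the initial segment will do.

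The set $K=\Gamma\times\RR^{N-2}$ is also $\omega$ flat, and has dimension at least $N-1+\theta^2/2$. Hyperplanes are $1/2$ porous in every norm, so $K$ is $1/2-O(\omega)$ porous in $X$, with an implied constant depending on the norm. Taking $\theta$ small gives $d_X(\alpha)>N-1$.

\emph{The Euclidean lower bound.} We show that $\Gamma$ is $1/2-C_2\omega^2$ porous in the Euclidean plane, for an absolute constant $C_2$. The same then holds for $K$, and choosing $\theta$ with $C_2\omega^2=\eta$ finishes the proof. We use only that $\Gamma$ is compact, connected and $\omega$ flat, so after a homothety the ball to be tested is $B(0,2)$.

Let $x$ be a point of $\Gamma$ nearest to $0$. For $j\ge0$ put $r_j=2^j\omega$, and let $L_j$ be a line through $x$ given by flatness in $B(x,r_j)$. Take $y\in\Gamma$ and let $k\ge0$ be least with $|y-x|\le r_k$. For each $j<k$, connectedness provides a point of $\Gamma$ at distance exactly $r_j$ from $x$. This point is within $\omega r_j$ of $L_j$ and within $2\omega r_j$ of $L_{j+1}$, so these lines make an angle of at most $5\omega$. Consequently
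\[
\dist(y,L_0)\le(5k+1)2^k\omega^2\le\tfrac18|y-x|^2+C_2\omega^2\le\tfrac12|y|^2+C_2\omega^2 .
\]
Here we used that $|y-x|>2^{k-1}\omega$ when $k\ge1$, and that $|y-x|\le2|y|$. Let $u$ be a unit normal to $L_0$ with $\langle x,u\rangle\le0$. Then $\langle y,u\rangle\le\dist(y,L_0)$, and hence $|y-u|^2\ge1-2C_2\omega^2$. Thus $U(u,1-2C_2\omega^2)\sub B(0,2)\setminus\Gamma$.
\end{proof}

\section{Counterexamples}

Both examples in this section are complements of sets on which Bob can keep the play. The argument is the one used for diffuse sets in \cite{BFKRW}.

\begin{lemma}\label{lem:bob}
Let $X$ be a Banach space and let $\HHH$ be invariant under homotheties. Let $V_0,V_1,\ldots\sub B(0,\rho)$ be sets containing $0$. Suppose that for some $c>0$ no $V_k$ lies in a set $B(H,c)$ with $H\in\HHH$. Then for $0<\lambda<1$ the complement of $K=\{\sum_{k\ge0}\lambda^kv_k:v_k\in V_k\}$ is not $\HHH$ absolute winning.
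\end{lemma}

\begin{proof}
Choose an integer $h$ such that $\beta=\lambda^h$ satisfies $\beta\le1/4$ and $4\rho\beta\le c$. Bob plays the balls $B_i=B(x_i,2\rho\beta^i)$, starting with $x_0=0$. When Alice deletes $H$, he chooses $v\in V_{hi}$ such that $x_{i+1}:=x_i+\beta^iv$ is at distance greater than $c\beta^i\ge4\rho\beta^{i+1}$ from $H$. His moves are legal and the outcome lies in $K$.
\end{proof}

\subsection{Winning for one norm but not for another}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
If the condition on the cones holds then $\OOO(X)\sub\OOO(Y)$, and the conclusion follows from Theorem \ref{thm:half} and Lemma \ref{lem:compare}.

Suppose that some $p^{\perp_X}$ is contained in no $q^{\perp_Y}$. Then it is not a hyperplane, so the set $\Phi(p)\sub X^*$ has more than one element. Put
\[
\Omega=\{v:f(v)>0>g(v)\text{ for some }f,g\in\Phi(p)\}.
\]
This set is open and invariant under multiplication by nonzero scalars. It lies in $p^{\perp_X}$ by \eqref{james}, since $\Phi(p)$ is convex. It is also dense in $p^{\perp_X}$. Indeed, let $f(v)=0$ with $f\in\Phi(p)$, and take $g\in\Phi(p)\setminus\{f\}$. These functionals are linearly independent, so there is $w$ with $f(w)=1$ and $g(w)=-1$. For all $t>0$ we have $v+tw\in\Omega$ if $g(v)\le0$, and $v-tw\in\Omega$ if $g(v)>0$.

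Each $q^{\perp_Y}$ is closed, and so does not contain $\Omega$. Hence for every unit vector $q\in Y$ there is $v\in\Omega$ with $\|q+v\|_Y<1$. By compactness there are $v_0,\dots,v_{m-1}\in\Omega$ and $\eta>0$ such that
\begin{equation}\label{witness}
\min_j\|q+v_j\|_Y\le1-\eta\qquad\text{whenever }\|q\|_Y=1 .
\end{equation}
For small $\lambda>0$ let
\[
V=\Big\{\sum_{j=0}^{m-1}e_j\lambda^jv_j:e_j\in\{0,1\}\Big\},\qquad K=\Big\{\sum_{k\ge0}\lambda^{mk}w_k:w_k\in V\Big\}.
\]
Every nonzero element of $K-K$ has the form $\pm\lambda^i(v_j+O(\lambda))$, and so lies in $\Omega$ once $\lambda$ is small enough. The compact set $K$ then belongs to $\OOO(X)$. Alice can delete it on her first turn, so its complement is $1/2$ winning in $X$ by Theorem \ref{thm:half}.

Put $c=\eta\lambda^m/3$, and suppose that $V\sub B_Y(H,c)$ for some closed set $H$ with $H-H\sub q^{\perp_Y}$. Since $V$ contains $0$ and $\lambda^jv_j$, every $v_j$ is then within $2c\lambda^{-j}<\eta$ of $q^{\perp_Y}$. This contradicts \eqref{witness}. By Lemma \ref{lem:bob} and Theorem \ref{thm:half}, the complement of $K$ is not $1/2$ winning in $Y$.
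\end{proof}

\subsection{Winning but not hyperplane absolute winning}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
Let $X$ be finite dimensional. If it is smooth, then $\OOO(X)$ consists of the nonempty closed subsets of hyperplanes, and the claim follows from Theorem \ref{thm:half}. If it is not smooth, then by \eqref{james} some $p^\perp$ is contained in no hyperplane. Theorem \ref{thm:norms} provides a $1/2$ winning subset of $X$ which is not $1/2$ winning for a Euclidean norm. By the smooth case and Lemma \ref{lem:compare}, this set is not HAW.

Now let $X$ be infinite dimensional. By Dvoretzky's theorem \cite{Dvoretzky}, applied in $X^*$, for every $n$ there are $f_1,\dots,f_n\in X^*$ with
\[
|a|\le\Big\|\sum_ja_jf_j\Big\|\le2|a|\qquad\text{for all }a\in\RR^n .
\]
By duality the map $T=(f_1,\dots,f_n)\colon X\to\RR^n$ has norm at most $2$, and $T(B(0,1))$ contains the open Euclidean unit ball. The cone $\CCC_n=\{x:f_j(x)\ge0\text{ for all }j\}$ has two properties.
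\begin{itemize}
\item[(i)] \emph{For every $y\in X$ there is a functional $g$ of norm one with $g\ge0$ on $\CCC_n$ and $g(y)\le2\|y\|/\sqrt n$.} Indeed, take $g=f_j/\|f_j\|$, where $j$ minimises $|f_j(y)|$.
\item[(ii)] \emph{For every functional $g$ of norm one there is $v\in\CCC_n\cap B(0,1)$ with $|g(v)|\ge1/9$.} Indeed, take a unit vector $x$ with $g(x)\ge8/9$. Choose $x^-$ of norm at most $3$ with $f_j(x^-)=\max\{-f_j(x),0\}$ for all $j$. Both $x^-/4$ and $(x+x^-)/4$ lie in $\CCC_n\cap B(0,1)$, and one of them will do.
\end{itemize}
Let $W_n$ be a maximal $1/20$-separated subset of $\CCC_n\cap B(0,1)$ containing $0$. Put $\lambda=10^{-3}$ and $n(k)=\lfloor\sqrt k\rfloor+1$, and define
\[
K=\Big\{\sum_{k\ge0}\lambda^kv_k:v_k\in W_{n(k)}\Big\}.
\]
By (ii), every functional of norm one has absolute value at least $1/9-1/20>1/20$ somewhere on $W_n$. So $W_n$ does not lie within $1/40$ of a hyperplane, and $X\setminus K$ is not HAW by Lemma \ref{lem:bob}.

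It remains to show that $X\setminus K$ is $1/2$ winning. Given $\beta$, choose an integer $m$ so large that
\[
\eta:=160\lambda^m+322/\sqrt m<\beta/6 .
\]
To Bob's ball $B(y,r)$ attach the integer $k$ with $\lambda^k\le80r<\lambda^{k-1}$. During the game $k$ tends to infinity with bounded increments. Alice plays arbitrarily until $k\ge1$ and $n(k)=\dots=n(k+m-1)\ge m$. We may assume that $B(y,r)$ then meets $K$, since otherwise she has already won.

Two points of $K$ whose digits first differ in place $j$ are at least $\lambda^j/40$ apart. Since $2r<\lambda^{k-1}/40$, all points of $K\cap B(y,r)$ have the same partial sum $x=\sum_{j<k}\lambda^jv_j$, and $\|y-x\|\le r+2\lambda^k\le161r$. Apply (i) to the vector $y-x$ with $n=n(k)$. The resulting functional $g$ is nonnegative on the digits in places $k,\dots,k+m-1$. Hence for every $w\in K\cap B(y,r)$,
\[
g(w-y)=g(w-x)-g(y-x)\ge-2\lambda^{k+m}-322r/\sqrt m\ge-\eta r .
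\]
Alice picks a unit vector $u$ with $g(u)\le\eta-1$ and plays $B(y+ru/2,r/2)$. Every point $w$ of this ball satisfies $g(w-y)\le\eta r/2$. Bob replies with a ball of radius $\beta r/2$, and she plays the concentric ball of radius $\beta r/4$. Every point $w$ of that ball satisfies
\[
g(w-y)\le\eta r/2-\beta r/4<-\eta r .
\]
The ball is therefore disjoint from $K$, and Alice wins.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} D. Badziahin and S. Harrap, \emph{Cantor-winning sets and their applications}, Adv. Math. \textbf{318} (2017), 627--677.

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim and D. Simmons, \emph{Schmidt games and Cantor winning sets}, Ergodic Theory Dynam. Systems \textbf{45} (2025), 71--110. Statement numbers refer to arXiv:1804.06499.

\bibitem{BNY} V. Beresnevich, E. Nesharim and L. Yang, \emph{$\mathbf{Bad}(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021), 1--33.

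\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{Duvall} J. Duvall, \emph{Absolute winning exceptional sets for intermittent interval maps}, preprint (2026), arXiv:2607.07947.

\bibitem{Dvoretzky} A. Dvoretzky, \emph{Some results on convex bodies and Banach spaces}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), Jerusalem Academic Press, 1961, 123--160.

\bibitem{FRS} L. Fishman, V. Reams and D. Simmons, \emph{The Banach--Mazur--Schmidt game and the Banach--Mazur--McMullen game}, arXiv:1503.03428.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1215.

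\bibitem{Hutchinson} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{James} R. C. James, \emph{Orthogonality and linear functionals in normed linear spaces}, Trans. Amer. Math. Soc. \textbf{61} (1947), 265--292.

\bibitem{MV} P. Mattila and M. Vuorinen, \emph{Linear approximation property, Minkowski dimension, and quasiconformal spheres}, J. London Math. Soc. (2) \textbf{42} (1990), 249--266.

\bibitem{McMullen} C. T. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. \textbf{20} (2010), 726--740.

\bibitem{Rajala} T. Rajala, \emph{Large porosity and dimension of sets in metric spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 565--581.

\bibitem{Salli} A. Salli, \emph{On the Minkowski dimension of strongly porous fractal sets in $\RR^n$}, Proc. London Math. Soc. (3) \textbf{62} (1991), 353--372.

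\bibitem{Schmidt} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\end{thebibliography}

\end{document}
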